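\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hbox{\vrule width 5pt height 5pt depth 0pt}}
\def\A{{\cal A}}
\def\law{{\cal L}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\la{\lambda}
\def\bone{{\bf 1}}

\begin{document}

\title{Wright--Fisher diffusion approximation with selection, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ethier \& Norman~(1977) proved that, in the absence of selection, the Wright--Fisher chain with population size $N$ and mutation probabilities $u,v$ stays within $O(1/N+u+v)$ of its diffusion approximation in every generation. We solve the corresponding problem with selection. For two alleles and any smooth frequency-dependent selection of intensity $s$, the error for smooth test functions is $O(1/N+u+v+Ns^2)$, uniformly in time and in the initial state. No relation between the parameters and no mixing condition is assumed. None of the terms can be reduced in order, so the classical approximation is uniformly valid precisely when $Ns^2\to0$. The proof traps the chain between two diffusions and uses Stein's factors that do not involve the relaxation time. As applications, we bound the errors in Wright's stationary distribution and in Kimura's fixation formula.

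\vskip12pt \noindent\textit{Running title\/}: Diffusion approximation with selection
\end{abstract}

\section{Introduction and the main results.}

Much of population genetics rests on replacing the Wright--Fisher chain by a diffusion [Wright~(1931), Feller~(1951), Kimura~(1962)]. The limit theorem behind this step keeps $Ns$, $Nu$ and $Nv$ bounded and covers $O(N)$ generations [Ethier \& Kurtz~(1986), Chapter~10], whereas the approximation is used for large $Ns$ and over much longer periods. Norman~(1977) showed, without a rate, that the convergence is uniform in time when the limit is ergodic. For the model \emph{without selection}, Ethier \& Norman~(1977) obtained an error bound of order $1/N+u+v$ that holds in all generations, whatever the relative sizes of the parameters. Later work has extended the neutral theory to several alleles [Chen, Xiong, Xu \& Zheng~(2024)] and to the stationary laws of Cannings models [Gan, R\"ollin \& Ross~(2017)]. With selection, the closest result we know is that of Gackou, Guillin \& Personne~(2019) for the Moran model, where the error bound grows with time unless immigration dominates selection. To our knowledge it has remained open whether an estimate of Ethier--Norman type holds under general selection. In this paper we prove such an estimate and show that its order is best possible. The threshold $s\approx N^{-1/2}$ that emerges is familiar from formal expansions of fixation probabilities and fixation times [see, e.g., Assaf \& Mobilia~(2011)].

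Write $w(x)=x(1-x)$, and let $\|\cdot\|$ be the supremum norm on $[0,1]$. For $s,u,v\in[0,1]$ and $h\in C^\infty[0,1]$, put
$$
b(x)=s\,w(x)h(x)+u(1-x)-vx .
$$
The Wright--Fisher chain $(X_n)$ with $N$ gene copies starts from $X_0=x\in[0,1]$, and given $X_n$, the variable $NX_{n+1}$ is binomial with parameters $N$ and $\psi(X_n)$. We assume that $\psi:[0,1]\to[0,1]$ and $h$ satisfy, for some $K\ge1$,
\begin{equation}\label{model}
\max_{0\le j\le4}\|h^{(j)}\|\le K,\qquad
|\psi(x)-x-b(x)|\le K(s+u+v)\{sw(x)+u(1-x)+vx\}.
\end{equation}
The basic example is genic selection followed by mutation,
\begin{equation}\label{genic}
\psi(x)=(1-v)x^*+u(1-x^*),\qquad x^*=\frac{(1+s)x}{1+sx},
\end{equation}
for which $h\equiv1$ and $K=1$. The diploid model with fitnesses $1+sa_2$, $1+sa_1$, $1$, where $|a_i|\le1$ and $s\le1/2$, satisfies \eqref{model} with $h(x)=a_1(1-x)+(a_2-a_1)x$ and an absolute $K$. Thus dominance, overdominance and underdominance are all included. The approximating diffusion is
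$$
dY_t=b(Y_t)\,dt+\sqrt{w(Y_t)/N}\,dW_t,\qquad Y_0=x,
$$
with time measured in generations. We set $\|f\|_5=\sum_{k=1}^5\|f^{(k)}\|$ and
$$
\e=\frac1N+u+v+Ns^2 .
$$

\begin{thm}\label{main}
Under \eqref{model} there is a constant $C$, depending only on $K$, such that for all $f\in C^5[0,1]$,
\begin{equation}\label{mainbound}
\sup_{n\ge0}\ \sup_{x\in[0,1]}|\E_xf(X_n)-\E_xf(Y_n)|\le C\|f\|_5\,\e .
\end{equation}
\end{thm}

Polynomial $f$ give the probabilities of all configurations of a sample of fixed size. Three further consequences follow, in which $d_W$ is the Wasserstein distance.

\begin{cor}\label{cor}
Under \eqref{model}, the following hold with $C$ depending only on $K$.

\noindent{\rm (i)} For all $n$ and $x$, $d_W(\law(X_n),\law(Y_n))\le C\e^{1/5}$.

\noindent{\rm (ii)} Let $u,v>0$, let $\pi_N$ be a stationary distribution of the chain, and let $\pi$ be Wright's distribution, with density proportional to
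\begin{equation}\label{speed}
m(z)=z^{2Nu-1}(1-z)^{2Nv-1}\exp\Big(2Ns\int_0^zh\Big).
\end{equation}
Then $|\pi_N(f)-\pi(f)|\le C\|f\|_5\,\e$.

\noindent{\rm (iii)} Let $u=v=0$, let $\rho_N(x)$ be the probability that the chain is absorbed at $1$, and let
$$
\rho(x)=\int_0^xe^{-2Ns\int_0^yh}dy\Big/\int_0^1e^{-2Ns\int_0^yh}dy
$$
be Kimura's formula. If $\e\le1/C$, then $|\log(\rho_N(x)/\rho(x))|\le C\e$ for all $0<x\le1$.
\end{cor}

The error in (iii) is relative, so it also covers a single deleterious mutant, whose fixation probability is exponentially small. Earlier bounds on fixation probabilities, for additive or directional selection, are due to Moran~(1960), B\"urger \& Ewens~(1995) and Chumley, Aydogmus, Matzavinos \& Roitershtein~(2018).

We use the generator form of Stein's method [Barbour~(1988)]. On the time scale of $N$ generations the diffusion has generator
\begin{equation}\label{gen}
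\A f=\tfrac12wf''+Bf',\qquad B(x)=w(x)H(x)+\theta_0(1-x)-\theta_1x,
\end{equation}
where $H=Nsh$, $\theta_0=Nu$ and $\theta_1=Nv$. Let $T_t$ be its semigroup and $P$ the transition operator of the chain. Then
\begin{equation}\label{telescope}
P^nf-T_{n/N}f=\sum_{k=0}^{n-1}P^{n-1-k}(P-T_{1/N})T_{k/N}f .
\end{equation}
Without selection the derivatives of $T_tf$ decay, and the series can be summed in the supremum norm. With selection they may grow, and the relaxation time may be exponential in $Ns$. Bounds of the usual form, a one-step error times a mixing time [e.g.\ Rudolf \& Schweizer~(2018)], are then useless.

We therefore compare the higher derivatives of $T_tf$ pointwise with the first one. This allows the one-step error to be absorbed into a small change of the drift, whose effect we then bound uniformly in time. To state the two estimates, let $H\in C^\infty[0,1]$ and $\theta_0,\theta_1\ge0$ in \eqref{gen} be arbitrary, and let
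\begin{equation}\label{LR}
L\ge1+\theta_0+\theta_1+\max_{0\le j\le4}\|H^{(j)}\|,\qquad R(x)=Lw(x)+\theta_0(1-x)+\theta_1x .
\end{equation}
For $|\eta|\le1/2$, write $\A^\eta f=\A f+\eta Rf'$, and let $T^\eta_t$ be the corresponding semigroup. Call $f\in C^\infty[0,1]$ \emph{admissible} if $1\le f'\le3$ and $\|f^{(k)}\|\le1$ for $2\le k\le5$.

\begin{thm}\label{factors}
There is an absolute constant $C$ such that, for all admissible $f$ and $t\ge0$, the function $F=T_tf$ satisfies $F'>0$ and
\begin{gather}
|F''|+|(\A F)'|\le CLF',\qquad |F'''|+|(\A F)''|\le CL^2F',\label{est1}\\
\|T^\eta_tf-T_tf\|\le CL|\eta|,\qquad |\eta|\le1/2.\label{est2}
\end{gather}
\end{thm}

\begin{Remark}{\rm The proof uses two devices from the study of Stein's factors for birth-death processes. One is to dominate, by a monotone coupling, the derivative belonging to a general test function by the one belonging to a fixed monotone function [Barbour \& Xia~(2006), Xia \& Zhang~(2009)]. The other is to express the solution through passage times [Brown \& Xia~(2001)]. For \eqref{est2} we use the passage times in Laplace transform and continue analytically, which removes all dependence on the rate of convergence to equilibrium.}
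\end{Remark}

The terms $1/N$ and $u+v$ in $\e$ are needed already in model \eqref{genic} with $s=0$. If $u=v=0$, then $\E w(X_N)=(1-1/N)^Nw(x)$ and $\E w(Y_N)=e^{-1}w(x)$. If $u=0$, then $\E X_n=(1-v)^nx$ and $\E Y_n=e^{-vn}x$, and one takes $n=\lceil1/v\rceil$; the case $v=0$ is symmetric. The next theorem shows that the last term is needed too.

\begin{thm}\label{lower}
In model \eqref{genic}, fix $N\ge2$ and $0<s\le1/4$, and let $v=ue^{2Ns}$. Then
$$
\liminf_{u\downarrow0}\ \lim_{n\to\infty}(\E Y_n-\E X_n)\ge\tfrac12\tanh(Ns^2/4).
$$
\end{thm}

\noindent{\bf Proof.} We use an exponential submartingale, as in Moran~(1960). Put $a=\log(1+s)$, $\kappa=2s-s^2/2$ and $c=\kappa-a\in[s-s^3/3,s]$. The function $\Gamma(t)=\log(1-x+xe^t)-xt$ satisfies $\Gamma(0)=\Gamma'(0)=0$ and $we^{-|t|}\le\Gamma''(t)\le we^{|t|}$, where $w=w(x)$. Hence
$$
\Gamma(-c)\ge w\Big(\frac{c^2}2-\frac{c^3}6\Big)\ge w\Big(\frac{s^2}2-\frac{s^3}6-\frac{s^4}3\Big)\ge w\Big(\frac{s^2}2-\frac{s^3}3+\frac{s^4}4\Big)\ge w(s-a)\ge\Gamma(a).
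$$
When $u=v=0$, this gives $1-\psi(x)+\psi(x)e^{-\kappa}=e^{\Gamma(-c)-\Gamma(a)-\kappa x}\ge e^{-\kappa x}$. So $e^{-\kappa NX_n}$ is a submartingale, $\rho_N(x)\le(1-e^{-\kappa Nx})/(1-e^{-\kappa N})$, and
$$
\frac{\rho_N(1/N)}{1-\rho_N(1-1/N)}\le e^{\kappa(N-1)}.
$$
Now let $u\downarrow0$. The stationary law $\pi_N$ concentrates on $\{0,1\}$. The chain observed on $\{0,1\}$ moves from $0$ to $1$ with probability asymptotic to $Nu\rho_N(1/N)$, and back with probability asymptotic to $Nv\{1-\rho_N(1-1/N)\}$. The limit of $\pi_N\{1\}/\pi_N\{0\}$ is therefore at most $e^{\kappa N-2Ns}=e^{-Ns^2/2}$. By \eqref{speed}, $\pi$ converges to the uniform law on $\{0,1\}$. The difference of the limiting means is at least $\frac12-(1+e^{Ns^2/2})^{-1}$. \qed

\begin{Remark}{\rm Let $s_N\to0$ and $0<\mu_N\to0$. By Corollary~\ref{cor}(i) and Theorem~\ref{lower}, the supremum of $d_W(\law(X_n),\law(Y_n))$ in model \eqref{genic}, over all $n$, $x$, $s\le s_N$ and $u,v\le\mu_N$, tends to zero if and only if $Ns_N^2\to0$. The lower bound concerns the classical drift $b$; a drift adjusted to a particular model at order $s^2$ may do better. We do not claim that the exponent $1/5$ is optimal, and our method is confined to two alleles.}
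\end{Remark}

\section{The proofs.}

Constants $C,c>0$ may change from line to line. They, and the constants implied by $O(\cdot)$, are absolute in Sections~\ref{s1} and \ref{s2} and depend only on $K$ afterwards. From \eqref{LR},
$$
|B|\le R\le2L,\qquad w\le R/L,\qquad \|B^{(j)}\|\le CL\quad(j\le4).
$$

For $f\in C^\infty[0,1]$, the function $F_t(x)=T_tf(x)$ is smooth on $[0,\infty)\times[0,1]$, and $\partial_tF_t=\A F_t=T_t\A f$ [Ethier~(1976, 1978)]. Differentiating $k$ times in $x$ gives
\begin{equation}\label{deriv}
\partial_tF^{(k)}=\A_kF^{(k)}+\Big(kB'-\binom k2\Big)F^{(k)}+\sum_{j=2}^k\binom kjB^{(j)}F^{(k+1-j)},
\end{equation}
where $\A_kg=\A g+\frac k2w'g'$ is the generator \eqref{gen} with $\theta_i+k/2$ in place of $\theta_i$. If $Z$ is the diffusion generated by $\A_1$, the Feynman--Kac formula yields
$$
F_t'(x)=\E_x\Big[f'(Z_t)\exp\int_0^tB'(Z_r)dr\Big].
$$
Consequently $f'>0$ implies $F_t'>0$, and for smooth $\tilde f$ and any constant $M$,
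\begin{equation}\label{dominate}
|\tilde f'|\le Mf'\quad\Longrightarrow\quad|(T_t\tilde f)'|\le M(T_tf)'.
\end{equation}
We also need Duhamel's formula: if $\tilde T_t$ belongs to a second drift $\tilde B$ of the form \eqref{gen}, then
\begin{equation}\label{duhamel}
\tilde T_tf-T_tf=\int_0^t\tilde T_{t-r}\big((\tilde B-B)F_r'\big)dr .
\end{equation}
In particular $T_t$ is strongly continuous in the parameters, locally uniformly in $t$.

\subsection{The proof of \eqref{est1}.}\label{s1}

Write $g=F_t'$ and $\dot g=\partial_tg=(\A F_t)'$. For admissible $f$ we have $|(\A f)'|\le CLf'$ and $|(\A^2f)'|\le CL^2f'$. So \eqref{dominate} gives
\begin{equation}\label{timeder}
|\dot g|\le CLg,\qquad|\partial_t\dot g|\le CL^2g .
\end{equation}
Both $g$ and $\dot g$ solve $\partial_tV=\A_1V+B'V$, whence $|\A_1g|\le CLg$ and $|\A_1\dot g|\le CL^2g$.

We now apply Lemma~\ref{grad} below three times. Applied to $g$ and $\A_1$, it gives $|g'|\le CLg$. For small $c$ the function $g+c\dot g/L$ lies between $g/2$ and $2g$, and the lemma applied to it gives $|\dot g'|\le CL^2g$. Finally, by \eqref{deriv} with $k=2$,
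$$
\A_2g'=\dot g'-(2B'-1)g'-B''g=O(L^2g),\qquad\A_2g=\A_1g+\tfrac12w'g'=O(Lg).
$$
The lemma applied to $g+cg'/L$ and $\A_2$ gives $|g''|\le CL^2g$. These bounds make up \eqref{est1}. \qed

\begin{lem}\label{grad}
Let $a_0,a_1\ge1/2$ and $\Lambda\ge\|H\|+a_0+a_1$. If $g\in C^2[0,1]$ is positive and
$$
\big|\tfrac12wg''+\{wH+a_0(1-x)-a_1x\}g'\big|\le\Lambda g,
$$
then $|g'|\le144\Lambda g$.
\end{lem}

\noindent{\bf Proof.} Put $p=g'/g$ and $D_q(x)=w(x)\{q/2+H(x)\}+a_0(1-x)-a_1x$. The hypothesis reads
\begin{equation}\label{riccati}
\big|\tfrac12w(x)p'(x)+p(x)D_{p(x)}(x)\big|\le\Lambda .
\end{equation}
In particular $|p(0)|,|p(1)|\le2\Lambda$. Let $z=1-a_1/(32\Lambda)$.

Take $q=8\Lambda$. On $[z,1]$ we have $D_q\le5\Lambda(1-x)-a_1\le-1/4$. If $p$ took the value $q$ in $[z,1]$, then at the last such point we would have $p'\le0$ and $qD_q\le-2\Lambda$, contradicting \eqref{riccati}.

Take $q=144\Lambda$. On $[0,z]$ we have $D_q\ge a_0(1-x)+x\{71\Lambda(1-z)-a_1\}\ge1/2$. At the first point of $[0,z]$ where $p=q$ we would have $p'\ge0$ and $qD_q\ge72\Lambda$, again contradicting \eqref{riccati}.

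Thus $p<144\Lambda$ on $[0,1]$. The lower bound follows on replacing $x$ by $1-x$. \qed

\subsection{The proof of \eqref{est2}.}\label{s2}

By continuity in the parameters we may assume that $\theta_0,\theta_1>0$ and $0<x<1$. By \eqref{duhamel},
\begin{equation}\label{etader}
\partial_\eta T^\eta_tf=\int_0^tT^\eta_{t-r}\big(R\,(T^\eta_rf)'\big)dr\ge0 .
\end{equation}
The generator $\A^\eta$ has parameters $H+\eta L$, $(1+\eta)\theta_0$, $(1-\eta)\theta_1$, which satisfy \eqref{LR} with $3L$ in place of $L$. The function $R$ formed from these new parameters is at least half the original one. It therefore suffices to prove, for every generator \eqref{gen} with $\theta_0,\theta_1>0$, that
\begin{equation}\label{Ibound}
I(t):=\int_0^tT_{t-r}(RF_r')(x)\,dr\le CL,\qquad t\ge0.
\end{equation}
By \eqref{timeder}, $F'_{r+t'}\ge cF'_r$ for $0\le t'\le1/L$, so that $I(t+t')\ge cI(t)$. Hence $I(t)\le C\bar I(t+1/L)$, where
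$$
\bar I(t)=\int_0^tLe^{-Lr}I(t-r)\,dr .
$$
We shall bound $\bar I$ through its Laplace transform.

We recall the classical description of the resolvent $U_\la$, $\la>0$ [It\^o \& McKean~(1965), Chapter~4]. Let $m(z)=z^{2\theta_0-1}(1-z)^{2\theta_1-1}\exp(2\int_0^zH)$, so that $\A g=(mwg')'/(2m)$. Each endpoint is an entrance or an instantaneously reflecting boundary. Let $\varphi$ and $\chi$ be the increasing and the decreasing solution of $\A g=\la g$, with
$$
\varphi(0)=\chi(1)=1,\qquad(mw\varphi')(0+)=(mw\chi')(1-)=0.
$$
Then $U_\la$ has the Lebesgue density
$$
U_\la(x,z)=2m(z)\varphi(x\wedge z)\chi(x\vee z)/{\cal W},
$$
where ${\cal W}=mw(\varphi'\chi-\varphi\chi')$ is constant. The Laplace transform $e_\la(x,z)$ of the passage time from $x$ to $z$ is $\varphi(x)/\varphi(z)$ for $x\le z$ and $\chi(x)/\chi(z)$ for $x\ge z$. Put
$$
\alpha=\varphi'/\varphi,\qquad\beta=-\chi'/\chi,\qquad Q_\la=\alpha/(\alpha+\beta)\in(0,1).
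$$
In this notation $w(z)U_\la(x,z)=2e_\la(x,z)/(\alpha+\beta)(z)$. Integrating the density, we find that $\la U_\la\bone_{(y,1]}(z)$ equals $-\varphi(z)(mw\chi')(y)/{\cal W}$ for $z\le y$ and $1-\chi(z)(mw\varphi')(y)/{\cal W}$ for $z\ge y$. Thus
$$
\la\,\partial_zU_\la\bone_{(y,1]}(z)=
\begin{cases}
\alpha(z)\,e_\la(z,y)\{1-Q_\la(y)\},&z<y,\\
\beta(z)\,e_\la(z,y)\,Q_\la(y),&z>y.
\end{cases}
$$
The Laplace transform of $I$ is $\int_0^1U_\la(x,z)R(z)(U_\la f)'(z)dz$, and $f=f(0)+\int_0^1f'(y)\bone_{(y,1]}dy$. All terms being nonnegative, Tonelli's theorem gives
\begin{equation}\label{laplace}
\int_0^\infty e^{-\la t}\bar I(t)dt=\int_0^1\!\!\int_0^1\frac{2R(z)}{w(z)}f'(y)\,e_\la(x,z)e_\la(z,y)\frac{\Phi_{z,y}(\la)}{\la}\,dy\,dz,
\end{equation}
where
$$
\Phi_{z,y}(\la)=\frac L{L+\la}\,Q_\la(z\wedge y)\{1-Q_\la(z\vee y)\}.
$$
Let $\omega(z,y)=\sup_{\la>0}\Phi_{z,y}(\la)\le1$. By Lemma~\ref{sector} below, $\Phi_{z,y}$ extends analytically to the sector $\Sigma=\{\la\ne0:|\arg\la|<2\pi/3\}$, where its modulus is at most $32\,\omega(z,y)$. It follows that $\Phi_{z,y}(\la)/\la$ is the Laplace transform of
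$$
t\mapsto\frac1{2\pi i}\int_{{\cal C}_t}e^{\la t}\Phi_{z,y}(\la)\frac{d\la}\la ,
$$
where ${\cal C}_t$ consists of the rays $\arg\la=\pm7\pi/12$, $|\la|\ge1/t$, and the arc of $|\la|=1/t$ joining them through $1/t$ [Arendt, Batty, Hieber \& Neubrander~(2011), Theorem~2.6.1]. The substitution $\la\mapsto\la/t$ shows that this function is bounded by $C\omega(z,y)$. Multiplying its transform by $e_\la(x,z)e_\la(z,y)$ convolves it with a probability law, which preserves the bound. By Fubini's theorem, uniqueness of Laplace transforms and continuity of $\bar I$, we obtain from \eqref{laplace}
\begin{equation}\label{Ibar}
\sup_t\bar I(t)\le C\int_0^1\!\!\int_0^1\Big(L+\frac{\theta_0}z+\frac{\theta_1}{1-z}\Big)\omega(z,y)f'(y)\,dy\,dz,
\end{equation}
provided that the right side is finite.

The first term in \eqref{Ibar} contributes at most $CL$. By Lemma~\ref{boundary} below, and in its notation, $\omega(z,y)\le1\wedge(z/z_0)^\gamma$. Moreover,
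$$
\int_0^1\frac{\theta_0}z\big\{1\wedge(z/z_0)^\gamma\big\}dz=(2\vee\theta_0)+\theta_0\log\frac{4L}{\theta_0}+\theta_0\log^+\frac1{\theta_0}\le5L .
$$
The reflection $x\mapsto1-x$ exchanges $Q_\la$ and $1-Q_\la$, so the third term is bounded in the same way. This proves \eqref{Ibound}. \qed

\medskip
The first of the two remaining lemmas is an instance of a fact from Krein's theory of strings; we include the argument.

\begin{lem}\label{sector}
For $0<z<1$, the map $\la\mapsto Q_\la(z)$ extends analytically to $\Sigma$. On $\Sigma$ we have $|Q_\la|\le4Q_{|\la|}$, $|1-Q_\la|\le4(1-Q_{|\la|})$ and $|L+\la|\ge(L+|\la|)/2$.
\end{lem}

\noindent{\bf Proof.} The function $\varphi$ solves the Volterra equation
$$
\varphi(z)=1+2\la\int_0^z\frac1{(mw)(y)}\int_0^ym\varphi\ dy .
$$
Since $(mw)(y)^{-1}\int_0^ym$ is continuous on $[0,1)$, with value $1/(2\theta_0)$ at $0$, iteration shows that $\varphi(z)$ and $\varphi'(z)$ are entire in $\la$, and that $\varphi'(0)=\la/\theta_0$. Integration by parts gives
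$$
(mw\varphi'\bar\varphi)(z)=2\la\int_0^zm|\varphi|^2+\int_0^zmw|\varphi'|^2 .
$$
So for $\la\notin(-\infty,0]$ we have $\varphi(z)\ne0$, and $\alpha(z)$ is a nonnegative combination of $\la$ and $1$. As a function of $\la$, therefore, $\alpha(z)$ is analytic off $(-\infty,0]$, is positive on $(0,\infty)$, preserves the upper half-plane and vanishes at $0+$. Any such function has the form
$$
c_0\la+\int_{(0,\infty)}\frac\la{\la+r}\,\nu(dr)
$$
with $c_0\ge0$ and a positive measure $\nu$ [Schilling, Song \& Vondra\v cek~(2012), Theorem~6.2]. The same holds for $\beta(z)$.

For $\la\in\Sigma$ and $r\ge0$ we have $(|\la|+r)/2\le|\la+r|\le|\la|+r$, and the argument of $\la/(\la+r)$ lies between $0$ and $\arg\la$. The first fact shows that $|\alpha|$ and $|\beta|$ are at most twice their values at $|\la|$. Projecting on the direction $e^{i(\arg\la)/2}$ shows that $|\alpha+\beta|$ is at least $\cos(\pi/3)=1/2$ times its value at $|\la|$. \qed

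\begin{lem}\label{boundary}
Let $\gamma=1\wedge(\theta_0/2)$ and $z_0=(\theta_0\wedge\theta_0^2)/(4L)$. For all $\la>0$ and $0<z<1$,
$$
\frac L{L+\la}Q_\la(z)\le(z/z_0)^\gamma .
$$
\end{lem}

\noindent{\bf Proof.} Put $z_1=z_0L/(L+\la)$. As $\gamma\le1$, it is enough to show that $Q_\la(z)\le(z/z_1)^\gamma$, and this is trivial for $z\ge z_1$. On $(0,z_1]$ we have $z\le\theta_0/(4L)\le1/4$, so
$$
\frac Bw\ge\frac{\theta_0}z-\frac{4L}3\ge\frac{2\theta_0}{3z},\qquad B\ge\frac{\theta_0}2 .
$$
The functions $\alpha$ and $\beta$ satisfy
$$
\tfrac12w\alpha'=\la-B\alpha-\tfrac12w\alpha^2,\qquad-\beta'=\frac{2\la}w+\beta\Big(\frac{2B}w-\beta\Big).
$$
Let $\kappa=2\la/\theta_0$. Since $\alpha(0)=\kappa/2$, and $\alpha'<0$ at any point of $(0,z_1]$ where $\alpha\ge\kappa$, we have $\alpha\le\kappa$ on $(0,z_1]$.

Next let $\beta_*(z)=\kappa\{(z_1/z)^\gamma-1\}$. On $(0,z_1]$ we have $0\le\beta_*\le\kappa z_1/z\le\theta_0/(2z)\le B/w$. Using $\gamma\kappa\le\la$, we get
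$$
\frac{2\la}w+\beta_*\Big(\frac{2B}w-\beta_*\Big)\ge\frac{2\la}z+\frac{\theta_0\beta_*}{2z}>\frac{\gamma(\kappa+\beta_*)}z=-\beta_*' .
$$
So $(\beta-\beta_*)'<0$ at every zero of $\beta-\beta_*$. Since $\beta(z_1)>0=\beta_*(z_1)$, there is no such zero in $(0,z_1]$. Hence $Q_\la(z)\le\kappa/(\kappa+\beta_*(z))=(z/z_1)^\gamma$. \qed

\subsection{The proof of \eqref{mainbound}.}

Put $\sigma=KNs$, $\theta=\theta_0+\theta_1$ and $L=1+\sigma+\theta$. Then \eqref{LR} holds and $L\le CN$. By \eqref{model}, the function $d(x)=\psi(x)-x$ satisfies
\begin{equation}\label{drift}
|d-B/N|\le KLR/N^2,\qquad|d|\le CR/N .
\end{equation}
We begin with two lemmas. In the first, a Taylor expansion over the whole generation would produce a term of order $w^2L^3F'/N^2$, which is too large. We instead add the offspring one at a time, as in Lindeberg's method, and use the bounds on $\A F$.

\begin{lem}\label{onestep}
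Suppose that $L^2\le N$, and that a smooth $F$ with $F'>0$ satisfies \eqref{est1} with some absolute constant. Then
$$
|PF-F-\A F/N|\le CLRF'/N^2\quad\mbox{on }[0,1].
$$
\end{lem}

\noindent{\bf Proof.} Fix $x$, and let $w,B,R,d$ without an argument denote the values at $x$. Write $g=F'$ and $G=\A F$. By \eqref{est1}, $g(y)\le g(x)e^{CL|y-x|}$.

Let $J_1,\dots,J_N$ be independent Bernoulli variables with mean $\psi(x)$. Put $\xi_i=(J_i-x)/N$ and $S_k=\xi_1+\dots+\xi_k$. Then $x+S_k\in[0,1]$, $PF(x)=\E F(x+S_N)$ and $|\xi_i|\le1/N$. By \eqref{drift},
\begin{equation}\label{moments}
\E\xi_1=\frac B{N^2}+O\Big(\frac{LR}{N^3}\Big),\qquad
\E\xi_1^2=\frac{w+(1-2x)d}{N^2}=\frac w{N^2}+O\Big(\frac R{N^3}\Big).
\end{equation}
In particular $|\E\xi_1|\le CR/N^2$ and $\E\xi_1^2\le CR/(LN^2)$.

For $\la=O(L)$, the function $M(\la)=\E e^{\la\xi_1}$ therefore satisfies
$$
M''\le CR/(LN^2),\qquad|M'|\le CR/N^2,\qquad M\le1+C/N,
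$$
where we used $LR\le2L^2\le2N$. Since $\E S_k^2e^{\la S_k}=(M^k)''$, it follows for $k\le N$ that
\begin{equation}\label{expmoments}
\E e^{CL|S_k|}=O(1),\qquad\E S_k^2e^{CL|S_k|}=O\Big(\frac R{LN}+\frac{R^2}{N^2}\Big)=O\Big(\frac R{LN}\Big).
\end{equation}

Expand $F(x+S_k+\xi_{k+1})$ to second order in $\xi_{k+1}$. The remainder has mean $O(L^2g(x)\E|\xi_1|^3)=O(LRg(x)/N^3)$. By \eqref{est1}, \eqref{moments} and \eqref{expmoments},
\begin{equation}\label{lindeberg}
\E F(x+S_{k+1})-\E F(x+S_k)=N^{-2}\,\E\Psi(x+S_k)+O(LRg(x)/N^3),
\end{equation}
where
\begin{align*}
\Psi(y)&=\tfrac12w(x)F''(y)+B(x)F'(y)\\
&=G(y)+\tfrac12\{w(x)-w(y)\}F''(y)+\{B(x)-B(y)\}F'(y).
\end{align*}
Apply \eqref{est1} to each of the three terms in the last line. Only $G'$, $G''$, $F''$ and $F'''$ are needed, and we get
$$
\Psi(y)=G(x)+\kappa\,(y-x)+O\big(L^2g(x)(y-x)^2e^{CL|y-x|}\big),
$$
with $\kappa=G'(x)-\frac12w'(x)F''(x)-B'(x)g(x)=O(Lg(x))$. Since $\E S_k=O(R/N)$, \eqref{expmoments} gives $\E\Psi(x+S_k)=G(x)+O(LRg(x)/N)$. Summing \eqref{lindeberg} over $0\le k<N$ completes the proof. \qed

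\begin{lem}\label{sandwich}
There is $C_0\ge1$, depending only on $K$, with the following property. If $2C_0L^2\le N$ and $\delta=C_0L/N$, then for all admissible $f$ and all $n\ge0$,
$$
T^{-\delta}_{n/N}f\le P^nf\le T^{\delta}_{n/N}f .
$$
\end{lem}

\noindent{\bf Proof.} Suppose that $L^2\le N$ and $|\eta|L\le1/2$, and write $F_t=T^\eta_tf$. This function satisfies \eqref{est1} for the generator $\A^\eta$, with $3L$ in place of $L$. As $R$, $R'$ and $R''$ are bounded by $2L$ in modulus, and $\A F_t=\A^\eta F_t-\eta RF_t'$, it also satisfies \eqref{est1} for $\A$, with an absolute constant. So Lemma~\ref{onestep} applies to $F_t$. Furthermore,
$$
|\partial_t^2F_t|\le\tfrac12w|(\A^\eta F_t)''|+2R|(\A^\eta F_t)'|\le CLRF_t',
$$
and $F'_{t+r}\le CF'_t$ for $0\le r\le1/N$ by \eqref{timeder}. Taylor's formula in $t$ and Lemma~\ref{onestep} now give
$$
\Big|F_{t+1/N}-PF_t-\frac\eta NRF_t'\Big|\le\frac{C_0L}{N^2}RF_t',
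$$
with $C_0\ge1$ independent of $\eta$. If $2C_0L^2\le N$, we may take $\eta=\pm\delta$. Then $PF_t\le F_{t+1/N}$ for $\eta=\delta$, and $PF_t\ge F_{t+1/N}$ for $\eta=-\delta$. Since $P$ preserves order, the claim follows by induction on $n$. \qed

\medskip
\noindent{\bf The proof of \eqref{mainbound}.} By approximation and scaling we may assume that $f$ is smooth and $\|f\|_5\le1$.

Suppose first that $\theta<8(1+\sigma)$. Then $L^2/N\le C(1/N+Ns^2)\le C\e$. If $2C_0L^2>N$ there is nothing to prove, as the left side of \eqref{mainbound} is at most $1$. Otherwise, write $f$ as the difference of the admissible functions $f(x)+2x$ and $2x$. Lemma~\ref{sandwich} and \eqref{est2} give
$$
\|P^nf-T_{n/N}f\|\le CL\delta\le CL^2/N\le C\e .
$$

Now suppose that $\theta\ge8(1+\sigma)$. Here mutation dominates, and we can argue as Ethier \& Norman~(1977) did. We have $L\le2\theta\le4N$, $B'\le5\sigma/4-\theta\le-3\theta/4$ and $\|B^{(j)}\|\le C\theta$. The Feynman--Kac formula applied to \eqref{deriv} gives, for $1\le k\le4$,
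$$
\|F_t^{(k)}\|\le e^{-3\theta t/4}+C\theta\int_0^te^{-3\theta(t-r)/4}\sum_{j=1}^{k-1}\|F_r^{(j)}\|\,dr .
$$
By induction on $k$, $\|F_t^{(k)}\|\le Ce^{-\theta t/2}$. By \eqref{drift} and the formulas for binomial moments, $\Delta=X_1-x$ satisfies
$$
|\E\Delta-B/N|+|\E\Delta^2-w/N|+|\E\Delta^3|+\E\Delta^4\le C\theta^2/N^2 .
$$
Also $\|\A^2F_t\|\le C\theta^2e^{-\theta t/2}$. Hence both $PF_t$ and $T_{1/N}F_t$ lie within $C\theta^2N^{-2}e^{-\theta t/2}$ of $F_t+\A F_t/N$. Substituting in \eqref{telescope},
$$
\|P^nf-T_{n/N}f\|\le\frac{C\theta^2}{N^2(1-e^{-\theta/(2N)})}\le\frac{C\theta}N=C(u+v),
$$
which completes the proof. \qed

\subsection{The proof of Corollary~\ref{cor}.}

For (i) we may assume $\e\le1$. Extend a $1$-Lipschitz function $f$ to the real line and mollify it at scale $r\le1$. This gives $f_r$ with $\|f-f_r\|\le r$ and $\|f_r\|_5\le Cr^{-4}$. Apply \eqref{mainbound} to $f_r$ with $r=\e^{1/5}$.

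For (ii), integrate \eqref{mainbound} over $x$ with respect to $\pi_N$ and let $n\to\infty$, using that $\law(Y_n)$ converges to $\pi$.

For (iii), note that $L^2/N\le C\e$ when $u=v=0$, so Lemma~\ref{sandwich} applies if $\e$ is small enough. The states $0$ and $1$ are absorbing by \eqref{model}, and the chain and the diffusions are absorbed almost surely. Taking $f(x)=x$ and letting $n\to\infty$ gives $\rho^-\le\rho_N\le\rho^+$, where $\rho^\pm$ is Kimura's formula with $H\pm\delta L$ in place of $H=Nsh$. This replacement multiplies the integrand by $e^{\mp2\delta Ly}$. Therefore
$$
e^{-2\delta L}\rho\le\rho_N\le e^{2\delta L}\rho,
$$
and $\delta L=C_0L^2/N\le C\e$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arendt, W., Batty, C. J. K., Hieber, M. \& Neubrander, F. (2011). \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed. Birkh\"auser.
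\item Assaf, M. \& Mobilia, M. (2011). Fixation of a deleterious allele under mutation pressure and finite selection intensity. arXiv:1011.0322.
\item Barbour, A. D. (1988). Stein's method and Poisson process convergence. \emph{J. Appl. Probab.} {\bf 25A}, 175--184.
\item Barbour, A. D. \& Xia, A. (2006). On Stein's factors for Poisson approximation in Wasserstein distance. \emph{Bernoulli} {\bf 12}, 943--954.
\item Brown, T. C. \& Xia, A. (2001). Stein's method and birth-death processes. \emph{Ann. Probab.} {\bf 29}, 1373--1403.
\item B\"urger, R. \& Ewens, W. J. (1995). Fixation probabilities of additive alleles in diploid populations. \emph{J. Math. Biol.} {\bf 33}, 557--575.
\item Chen, P., Xiong, J., Xu, L. \& Zheng, J. (2024). Quantitative diffusion approximation for the neutral $r$-alleles Wright--Fisher model with mutations. arXiv:2407.09102.
\item Chumley, T., Aydogmus, O., Matzavinos, A. \& Roitershtein, A. (2018). Moran-type bounds for the fixation probability in a frequency-dependent Wright--Fisher model. \emph{J. Math. Biol.} {\bf 76}, 1--35.
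\item Ethier, S. N. (1976). A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} {\bf 29}, 483--493.
\item Ethier, S. N. (1978). Differentiability-preserving properties of Markov semigroups associated with one-dimensional diffusions. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 45}, 225--238.
\item Ethier, S. N. \& Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.
\item Ethier, S. N. \& Norman, M. F. (1977). Error estimate for the diffusion approximation of the Wright--Fisher model. \emph{Proc. Natl. Acad. Sci. USA} {\bf 74}, 5096--5098.
\item Feller, W. (1951). Diffusion processes in genetics. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 227--246.
\item Gackou, G., Guillin, A. \& Personne, A. (2019). When can the discrete Moran process may be replaced by Wright--Fisher diffusion? arXiv:1905.04040.
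\item Gan, H. L., R\"ollin, A. \& Ross, N. (2017). Dirichlet approximation of equilibrium distributions in Cannings models with mutation. \emph{Adv. Appl. Probab.} {\bf 49}, 927--959.
\item It\^o, K. \& McKean, H. P. (1965). \emph{Diffusion Processes and their Sample Paths}. Springer.
\item Kimura, M. (1962). On the probability of fixation of mutant genes in a population. \emph{Genetics} {\bf 47}, 713--719.
\item Moran, P. A. P. (1960). The survival of a mutant gene under selection. II. \emph{J. Austral. Math. Soc.} {\bf 1}, 485--491.
\item Norman, M. F. (1977). Ergodicity of diffusion and temporal uniformity of diffusion approximation. \emph{J. Appl. Probab.} {\bf 14}, 399--404.
\item Rudolf, D. \& Schweizer, N. (2018). Perturbation theory for Markov chains via Wasserstein distance. \emph{Bernoulli} {\bf 24}, 2610--2639.
\item Schilling, R. L., Song, R. \& Vondra\v cek, Z. (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter.
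\item Wright, S. (1931). Evolution in Mendelian populations. \emph{Genetics} {\bf 16}, 97--159.
\item Xia, A. \& Zhang, F. (2009). Polynomial birth-death distribution approximation in the Wasserstein distance. \emph{J. Theoret. Probab.} {\bf 22}, 294--310.
\end{list}

\end{document}
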